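# A short proof of the Borger–de Smit theorem on integral Λ-models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borger and de Smit proved that a finite étale Λ-ring over a number field has an integral model if and only if the associated action factors through a Deligne–Ribet monoid. We give a shorter proof. An elementary congruence yields the Frobenius conditions that a model must satisfy. The same congruence shows that, under those conditions, one explicit ring is a model. The product formula of class field theory then gives the Deligne–Ribet relations. No local models are constructed or glued, and no structure theory of the monoid is used.

## 1. Introduction

### The theorem

Let $\mathcal O$ be a Dedekind domain with finite residue fields and fraction field $K$. A *prime* is a maximal ideal $\mathfrak p$ of $\mathcal O$. Its valuation is $v_{\mathfrak p}$, and $N\mathfrak p=\#(\mathcal O/\mathfrak p)$. Let $I$ be the monoid of nonzero ideals, and let $G_K=\operatorname{Gal}(K^{\rm sep}/K)$.

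Let $E$ be a finite étale $K$-algebra with a $\Lambda_{\mathcal O}$-structure, that is, with commuting $K$-algebra endomorphisms $\psi_{\mathfrak p}$ indexed by the primes. Define $\psi_{\mathfrak a}$ for $\mathfrak a\in I$ by multiplicativity. An *integral model* is an $\mathcal O$-subalgebra $A\subseteq E$, finitely generated as a module, such that $KA=E$ and

$$\psi_{\mathfrak p}(x)-x^{N\mathfrak p}\in\mathfrak pA\qquad\text{for all }x\in A\text{ and all }\mathfrak p .$$

Such an $A$ is automatically flat and stable under every $\psi_{\mathfrak p}$. The monoid $G_K\times I$ acts on the finite set

$$S=\operatorname{Hom}_{K\text{-alg}}(E,K^{\rm sep})\qquad\text{by}\qquad (g,\mathfrak a)s=g\circ s\circ\psi_{\mathfrak a}.$$

Suppose now that $\mathcal O$ is the ring of integers of a number field. A *cycle* $\mathfrak f$ is a formal product of an ideal $\mathfrak f^{\rm fin}\in I$ and a set of real places. For $\mathfrak a,\mathfrak b\in I$, write $\mathfrak a\sim_{\mathfrak f}\mathfrak b$ if there is a $z\in K^*$, positive at the real places dividing $\mathfrak f$, with

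$$\mathfrak b=z\mathfrak a\qquad\text{and}\qquad (z-1)\mathfrak a\subseteq\mathfrak f^{\rm fin}.$$

The *Deligne–Ribet monoid* [5] is $\mathrm{DR}(\mathfrak f)=I/{\sim_{\mathfrak f}}$. Let $K(\mathfrak f)$ be the ray class field of $\mathfrak f$. The Artin map and the quotient map give a surjective homomorphism

$$\rho_{\mathfrak f}\colon G_K\times I\to \mathrm{DR}(\mathfrak f),\qquad (g,\mathfrak a)\mapsto[\mathfrak c\mathfrak a],$$

where $\mathfrak c\in I$ is any ideal prime to $\mathfrak f$ whose Artin symbol is $g|_{K(\mathfrak f)}$.

**Theorem** (Borger–de Smit [2, Theorem 1.2]). *Let $\mathcal O$ be the ring of integers of a number field. Then $E$ has an integral model if and only if there is a cycle $\mathfrak f$ such that the action of $G_K\times I$ on $S$ factors through $\rho_{\mathfrak f}$.*

The factorization is unique because $\rho_{\mathfrak f}$ is surjective.

### Previous work

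Borger and de Smit proved the theorem for $K=\mathbb Q$ in [1], where the rings $\mathbb Z[X]/(X^n-1)$ supply the models. They proved the general case in [2] and revised that account in the first part of [3]. Later work, such as [9, 11, 12], quotes their result. I know of no other proof for general $K$.

Their proof has three main parts.

1. **Necessary local conditions.** They complete a model at $\mathfrak p$ and pass to a quotient on which $\psi_{\mathfrak p}$ is injective. They show that this quotient is étale by comparing discriminants, and then use the structure of finite étale algebras over a complete discrete valuation ring.
2. **Construction of a model.** For each $\mathfrak p$ they stratify $S$, decompose the completed algebra accordingly, construct a splitting, and choose an ideal in each remaining factor. They then intersect these local models.
3. **Passage to $\mathrm{DR}(\mathfrak f)$.** They compare the conductors of the subsets $\mathfrak dS$, and check the factorization on each piece of the decomposition $\mathrm{DR}(\mathfrak f)\cong\coprod_{\mathfrak d}\mathrm{Cl}(\mathfrak f/\mathfrak d)$.

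### What is new

The theorem is theirs. The contribution here is a proof that replaces all three parts.

1. The local conditions follow by iterating one congruence (Proposition 1). No completions, discriminant comparisons or lifted idempotents are needed.
2. The model is given by a single global formula (Proposition 2). Let $R$ be the integral closure of $\mathcal O$ in $E$, let $h=(\dim_KE)!$, and put
$$W=\bigl\{x\in R:\ \psi_{\mathfrak p}^{\,i+h}(x)\equiv\psi_{\mathfrak p}^{\,i}(x)\bmod \mathfrak p^{i+1}R\ \text{ for all }\mathfrak p\text{ and all }i\ge0\bigr\}.$$
*If $E$ has any integral model, then $W$ is one.* There is nothing to choose or glue.
3. The Deligne–Ribet relations follow by multiplying one identity per prime (Proposition 3). This uses a single abelian extension and only the definition of $\sim_{\mathfrak f}$.

From [2] I keep the intermediate condition (F) below, the ideal $\mathfrak r$, the use of Chebotarev's theorem, and the idea of the easy Proposition 4. The idempotent $\psi_{\mathfrak p}^h$ corresponds to the retraction used in their local construction.

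The congruences defining $W$ are modelled on Dwork's lemma for Witt vectors [6, Lemma 1.1]. Proposition 1 uses the classical idea that a Frobenius lift contracts residue discs, familiar from Teichmüller representatives and $p$-adic dynamics (compare [10]). Proposition 3 is in the spirit of the idelic description of the monoid in [5, §2] and [11]. No result from these papers is used in the proofs. The only external inputs are the textbook facts stated in §2 and §4.

## 2. Notation and a congruence

In §2 and §3, $\mathcal O$ is any Dedekind domain with finite residue fields.

Choose a finite Galois extension $L/K$ inside $K^{\rm sep}$ containing $s(E)$ for every $s\in S$. Let $G$ be its Galois group and $B$ the integral closure of $\mathcal O$ in $L$. The ring $R$ is finite over $\mathcal O$, spans $E$, and is stable under every $\psi_{\mathfrak p}$. It consists of the $x\in E$ with $s(x)\in B$ for all $s\in S$.

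Let $\mathfrak P$ be a prime of $B$ over $\mathfrak p$. A *Frobenius element at $\mathfrak P$* is a $\sigma\in G$ with $\sigma(b)\equiv b^{N\mathfrak p}\bmod\mathfrak P$ for all $b\in B$. We also call it a Frobenius element at $\mathfrak p$. Ramification is allowed. We use two standard facts [8, Ch. I]:

- The Frobenius elements at $\mathfrak P$ form a coset of the inertia group of $\mathfrak P$.
- An intermediate field fixed by all inertia groups over $\mathfrak p$ is unramified at $\mathfrak p$.

Let $n_{\mathfrak p}$ be the least $n\ge0$ with $\mathfrak p^{n+1}S=\mathfrak p^nS$, and put

$$S_{\mathfrak p}=\mathfrak p^{n_{\mathfrak p}}S=\bigcap_{n\ge 0}\mathfrak p^nS .$$

Both $G$ and $\mathfrak p$ permute $S_{\mathfrak p}$. Since $h=(\#S)!$, we have $n_{\mathfrak p}\le h$, and $\mathfrak p^h$ is the identity on $S_{\mathfrak p}$. Hence

$$\mathfrak p^hS=S_{\mathfrak p},\qquad\text{and}\qquad \psi_{\mathfrak p}^{\,i+h}=\psi_{\mathfrak p}^{\,i}\ \text{ for } i\ge n_{\mathfrak p}.\tag{1}$$

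We shall show that each side of the theorem is equivalent to the following condition.

> **(F)** We have $n_{\mathfrak p}=0$ for all but finitely many $\mathfrak p$. For every $\mathfrak p$, each Frobenius element at $\mathfrak p$ acts on $S_{\mathfrak p}$ as $\mathfrak p$ does.

Finally, let $q=N\mathfrak p$, and let $J$ be an ideal of a commutative $\mathcal O$-algebra $C$ with $\mathfrak pC\subseteq J$. For $u,w\in C$ and $k\ge1$,

$$u\equiv w \bmod J^k\quad\Longrightarrow\quad u^q\equiv w^q\bmod J^{k+1}.\tag{2}$$

Indeed, $u^q-w^q=(u-w)(u^{q-1}+u^{q-2}w+\dots+w^{q-1})$, and the second factor is congruent to $qu^{q-1}\equiv0$ modulo $J$.

## 3. Integral models

**Proposition 1.** *If $E$ has an integral model $A$, then* (F) *holds.*

*Proof.* For each pair $s\ne t$ in $S$, choose $x\in A$ with $s(x)\ne t(x)$. Let $D\in B\setminus\{0\}$ be the product of the resulting differences $s(x)-t(x)$.

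Fix $\mathfrak P$ over $\mathfrak p$ and put $q=N\mathfrak p$. Write $s\equiv_k t$ if $s(x)\equiv t(x)\bmod\mathfrak P^k$ for all $x\in A$. For $k\ge1$ we claim that

$$s\equiv_k t\quad\Longrightarrow\quad \mathfrak ps\equiv_{k+1}\mathfrak pt.\tag{3}$$

Given $x\in A$, write $\psi_{\mathfrak p}(x)=x^q+y$ with $y\in\mathfrak pA$. Then $s(x)^q-t(x)^q\in\mathfrak P^{k+1}$ by (2), and $s(y)-t(y)\in\mathfrak p\mathfrak P^k\subseteq\mathfrak P^{k+1}$ by $\mathcal O$-linearity. Adding these proves (3).

Let $\sigma$ be a Frobenius element at $\mathfrak P$, and let $s\in S$. Then $\sigma s\equiv_1\mathfrak ps$, since both send $x\in A$ to $s(x)^q$ modulo $\mathfrak P$. Applying (3) $k$ times gives $\sigma\mathfrak p^ks\equiv_{k+1}\mathfrak p^{k+1}s$. For $k=v_{\mathfrak P}(D)$, the choice of $D$ forces

$$\sigma\mathfrak p^ks=\mathfrak p^{k+1}s .$$

So $\sigma$ and $\mathfrak p$ agree on $\mathfrak p^kS\supseteq S_{\mathfrak p}$. For all but finitely many $\mathfrak p$ we have $k=0$. Then $\mathfrak p$ acts on $S$ as the bijection $\sigma$, so $n_{\mathfrak p}=0$. ∎

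When (F) holds, put $\mathfrak r=\prod_{\mathfrak p}\mathfrak p^{n_{\mathfrak p}}\in I$.

**Proposition 2.** *If* (F) *holds, then $W$ is an integral model of $E$.*

*Proof.* The set $W$ is defined by congruences between $\mathcal O$-algebra homomorphisms, so it is a subalgebra of $R$. In particular it is finite over $\mathcal O$. It is stable under all the $\psi_{\mathfrak p}$ because they commute. By (1), the defining congruences with $i\ge n_{\mathfrak p}$ are automatic. Hence $\mathfrak rR\subseteq W$, and $KW=E$.

Fix $\mathfrak p$ and $x\in W$. Put $q=N\mathfrak p$, $\psi=\psi_{\mathfrak p}$ and $y=\psi(x)-x^q\in W$. We must show that $y\in\mathfrak pW$, or equivalently that $\mathfrak p^{-1}y\subseteq W$. By the definition of $W$, this means:

- **(a)** $y\in\mathfrak pR$;
- **(b)** $\psi_{\mathfrak l}^{\,i+h}(y)-\psi_{\mathfrak l}^{\,i}(y)\in\mathfrak p\,\mathfrak l^{i+1}R$ for all primes $\mathfrak l$ and all $i\ge0$.

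To prove (a), let $s\in S$ and put $t=\mathfrak p^hs\in S_{\mathfrak p}$. For any $\mathfrak P$ over $\mathfrak p$ and any Frobenius element $\sigma$ at $\mathfrak P$, condition (F) gives

$$t(y)=\sigma(t(x))-t(x)^q\in\mathfrak P .$$

If $\tau$ lies in the inertia group of $\mathfrak P$, then (F) also gives $\sigma\tau t=\mathfrak pt=\sigma t$, so $\tau t=t$. The field $t(E)$ is therefore unramified at $\mathfrak p$. Since $t(y)$ lies in every prime of that field over $\mathfrak p$, we get $t(y)\in\mathfrak pB$.

The defining congruence of $W$ with $i=0$, applied to $y$, gives $s(y)\equiv t(y)\bmod\mathfrak pB$. Thus $s(\mathfrak p^{-1}y)\subseteq B$ for every $s$. So $\mathfrak p^{-1}y\subseteq R$, which is (a).

To prove (b), suppose first that $\mathfrak l\ne\mathfrak p$. The difference lies in $\mathfrak pR$ by (a), and in $\mathfrak l^{i+1}R$ because $y\in W$. These ideals are comaximal, so it lies in their product. If $\mathfrak l=\mathfrak p$, the difference equals

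$$\bigl(\psi^{i+1+h}(x)-\psi^{i+1}(x)\bigr)-\bigl(\psi^{i+h}(x)^q-\psi^{i}(x)^q\bigr).$$

The first bracket lies in $\mathfrak p^{i+2}R$ because $x\in W$. So does the second, by $x\in W$ and (2). ∎

Thus (F) is equivalent to the existence of an integral model. In particular it does not depend on $L$, which we may now choose as convenient.

## 4. The Deligne–Ribet monoid

Now let $\mathcal O$ be the ring of integers of a number field. We use the following standard results; see [4, Chs. VI–VII] and [7, Chs. VIII, X, XI].

**Chebotarev's theorem.** Every element of $G$ is a Frobenius element at infinitely many primes.

**Ray class fields.** The extension $K(\mathfrak f)/K$ is unramified outside $\mathfrak f$, and the Artin map identifies its Galois group with the ray class group $\mathrm{Cl}(\mathfrak f)$. If $\mathfrak f'\mid\mathfrak f$, then $K(\mathfrak f')\subseteq K(\mathfrak f)$. Every finite abelian extension of $K$ lies in some $K(\mathfrak m)$.

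**Norm residue symbols.** If $L\subseteq K(\mathfrak m)$, the norm residue symbols are homomorphisms $\theta_{\mathfrak p}\colon K^*\to G$ with these properties:

- **(N1)** If $v_{\mathfrak p}(z)=1$, then $\theta_{\mathfrak p}(z)$ is a Frobenius element at $\mathfrak p$.
- **(N2)** If $v_{\mathfrak p}(z)=0$ and $v_{\mathfrak p}(z-1)\ge v_{\mathfrak p}(\mathfrak m)$, then $\theta_{\mathfrak p}(z)=1$.
- **(N3)** (Product formula.) If $z$ is positive at the real places dividing $\mathfrak m$, then $\prod_{\mathfrak p}\theta_{\mathfrak p}(z)=1$.

**Proposition 3.** *If* (F) *holds, then the action on $S$ factors through some $\rho_{\mathfrak f}$.*

*Proof.* Take $L$ to be the compositum of the fields $s(E)$, so that $G$ acts faithfully on $S$. By Chebotarev's theorem and (F), each element of $G$ acts on $S$ as some prime $\mathfrak p\nmid\mathfrak r$ does. So $G$ is abelian, and $L\subseteq K(\mathfrak m)$ for some cycle $\mathfrak m$. Put

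$$\mathfrak f=\mathfrak m\mathfrak r .$$

By (F) and multiplicativity, every ideal $\mathfrak c$ prime to $\mathfrak f$ acts on $S$ as its Artin symbol does. In the notation defining $\rho_{\mathfrak f}$, the pair $(g,\mathfrak a)$ therefore acts as $\mathfrak c\mathfrak a$. It remains to show that $\mathfrak f$-equivalent ideals act in the same way.

Let $\mathfrak b=z\mathfrak a$, with $z$ as in the definition of $\sim_{\mathfrak f}$. Fix $\mathfrak p$, and put $i=v_{\mathfrak p}(\mathfrak a)$ and $j=v_{\mathfrak p}(\mathfrak b)$. Then

$$v_{\mathfrak p}(z)=j-i,\qquad v_{\mathfrak p}(z-1)\ge v_{\mathfrak p}(\mathfrak m)+n_{\mathfrak p}-i .$$

We claim that, as maps on $S$,

$$\mathfrak p^{\,j}=\theta_{\mathfrak p}(z)\,\mathfrak p^{\,i}.\tag{4}$$

If $i<n_{\mathfrak p}$, then $v_{\mathfrak p}(z-1)>v_{\mathfrak p}(\mathfrak m)\ge0$. So $j=i$, and $\theta_{\mathfrak p}(z)=1$ by (N2). This gives (4).

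If $i\ge n_{\mathfrak p}$, then $v_{\mathfrak p}(z)\ge\min\{0,v_{\mathfrak p}(z-1)\}\ge n_{\mathfrak p}-i$, so $j\ge n_{\mathfrak p}$ as well. Consider the two homomorphisms from $K^*$ to the permutation group of $S_{\mathfrak p}$ given by

$$w\mapsto\theta_{\mathfrak p}(w)\qquad\text{and}\qquad w\mapsto(\mathfrak p|_{S_{\mathfrak p}})^{v_{\mathfrak p}(w)}.$$

By (N1) and (F), they agree on elements of valuation $1$, and these generate $K^*$. So $\theta_{\mathfrak p}(z)$ acts on $S_{\mathfrak p}$ as $(\mathfrak p|_{S_{\mathfrak p}})^{j-i}$. Since $i,j\ge n_{\mathfrak p}$, this gives (4).

Now multiply (4) over all $\mathfrak p$. The maps all commute, and almost all are the identity. By (N3),

$$\mathfrak b=\Bigl(\prod_{\mathfrak p}\theta_{\mathfrak p}(z)\Bigr)\mathfrak a=\mathfrak a\qquad\text{as maps on }S.\qquad∎$$

**Proposition 4.** *If the action on $S$ factors through $\rho_{\mathfrak f}$, then* (F) *holds.*

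*Proof.* The group $G_K$ acts through $\operatorname{Gal}(K(\mathfrak f)/K)$, so we may take $L=K(\mathfrak f)$. Fix $\mathfrak p$ and write $\mathfrak f=\mathfrak p^k\mathfrak f'$ with $\mathfrak p\nmid\mathfrak f'$. Let $\sigma$ be a Frobenius element at $\mathfrak p$, and choose $\mathfrak c\in I$ prime to $\mathfrak f$ with Artin symbol $\sigma$.

The restriction of $\sigma$ to $K(\mathfrak f')$ is the Artin symbol of $\mathfrak p$. So $\mathfrak c$ and $\mathfrak p$ have the same class in $\mathrm{Cl}(\mathfrak f')$. That is, $\mathfrak c=z\mathfrak p$, where $z$ is positive at the real places dividing $\mathfrak f$, and $v_{\mathfrak l}(z-1)\ge v_{\mathfrak l}(\mathfrak f')$ for all primes $\mathfrak l\mid\mathfrak f'$.

Since also $(z-1)\mathfrak p\subseteq\mathfrak c+\mathfrak p\subseteq\mathcal O$, we obtain $(z-1)\mathfrak p^{k+1}\subseteq\mathfrak f^{\rm fin}$. Hence $\mathfrak p^{k+1}\sim_{\mathfrak f}\mathfrak c\mathfrak p^k$, and so $\mathfrak p^{k+1}=\sigma\mathfrak p^k$ on $S$.

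Thus $\sigma$ and $\mathfrak p$ agree on $\mathfrak p^kS\supseteq S_{\mathfrak p}$. If $\mathfrak p\nmid\mathfrak f$, then $k=0$, so $\mathfrak p$ acts bijectively on $S$ and $n_{\mathfrak p}=0$. ∎

**Proof of the Theorem.** By Propositions 1 and 2, $E$ has an integral model if and only if (F) holds. By Propositions 3 and 4, (F) holds if and only if the action factors through some $\rho_{\mathfrak f}$. ∎

## 5. Remarks

**The local theorem.** Let $\mathcal O$ be a complete discrete valuation ring with finite residue field. Then (F) says that inertia acts trivially on $\bigcap_n\mathfrak p^nS$ and that Frobenius acts there as $\mathfrak p$. So §3 also proves the local theorem [2, Theorem 1.1].

**The cycle.** The cycle $\mathfrak m\mathfrak r$ can be larger than the one constructed in [2]. The theorem asks only for some cycle, and this choice avoids tracking conductors.

**Subsets of primes.** The paper [3] also considers endomorphisms $\psi_{\mathfrak p}$ given only for $\mathfrak p$ in a set $P$, with $I$ replaced by the ideals supported on $P$. Section 3 applies verbatim to any $P$.

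Section 4 applies whenever Chebotarev's theorem, as stated there, holds for every $L$ using only primes in $P$. This is the case, for example, if $P$ has density one. For $\mathfrak p\notin P$, put $n_{\mathfrak p}=0$. Then $i=j=0$ in (4), and (4) follows from (N2).

It is not enough that $P$ represent every ray class, which is how the density hypothesis is worded in the introduction of [3]. Suppose $L/K$ has group $A_5$, and let $P$ be the set of primes that split completely in $L$. Since $L$ is linearly disjoint from every ray class field, $P$ meets every ray class. The algebra $E=L$, with $\psi_{\mathfrak p}=\mathrm{id}$ for all $\mathfrak p\in P$, has the integral model $B$. But its Galois action is nonabelian, so it factors through no commutative monoid.
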